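\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title[$\pi_1$ of quotients by compact Hamiltonian groups]{$\pi_1$ of quotients by compact groups of Hamiltonian diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be any compact Lie group of Hamiltonian diffeomorphisms of a closed connected symplectic manifold $M$; it may be disconnected, or finite. We show that $M$, $M/G$ and all the symplectic quotients have the same fundamental group. For a general compact group of symplectomorphisms with a moment map, we compute these groups from the images in $\Symp/\Ham$ of $G$ and of its coadjoint stabilizers. We also show that, for a proper moment map, each symplectic quotient is included in the corresponding orbit space by a $2$-connected map, and that this connectivity is optimal.
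\end{abstract}

\maketitle

Let a compact Lie group $G$ act symplectically on a connected symplectic manifold $(M,\omega)$, with a $G$-equivariant moment map $\phi\colon M\to\mathfrak g^*$. The group need not be connected, and $G^0$ denotes its identity component. We identify $\mathfrak g^*$ with $\mathfrak g$ by a $G$-invariant inner product. The symplectic quotient at a value $a$, regular or not, is $M_a=\phi^{-1}(a)/G_a$. If $M$ is compact and $\xi\in\mathfrak g$, we write $F_\xi$ for the set where $\phi^\xi=\langle\phi,\xi\rangle$ is minimal, so that $F_{-\xi}$ is the set where it is maximal. Manifolds have no boundary, and the homotopy groups of a quotient are those of its underlying topological space.

For $M$ compact and $G=S^1$, Li \cite{L1} proved that $M$, the two extrema of $\phi$ and all the $M_a$ have the same $\pi_1$. She extended this to connected $G$ in \cite{L2}, and showed in \cite{L3} that $\pi_1(M_a)\cong\pi_1(M/G)$ when $G$ is connected and $\phi$ is proper. Related results for circle actions, presymplectic manifolds and geometric invariant theory are in \cite{GSD}, \cite{L4} and \cite{BHP}. In all of them the group is connected. Our first theorem removes this hypothesis.

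\begin{theorem}\label{thm1}
Let $(M,\omega)$ be a compact connected symplectic manifold, and let $G$ be any compact Lie group acting smoothly on $M$ by Hamiltonian diffeomorphisms. Then for all $a\in\phi(M)$ and $\xi\in\mathfrak g$, the natural maps
$$F_\xi\to M,\qquad M\to M/G,\qquad M_a\to M/G,\qquad F_\xi/G_\xi\to M/G$$
induce isomorphisms on $\pi_1$.
\end{theorem}

A moment map exists here: by Banyaga's theorem \cite{Ba} the one-parameter subgroups of $G$ are Hamiltonian flows, and one can take their Hamiltonians of mean zero. We do not assume that $G$, or any of its elements, lies in a connected compact subgroup of $\Ham=\Ham(M,\omega)$. (See \cite{CK} and \cite{LZ} for this extension problem.)

The second theorem strengthens the conclusion of Li's theorems, already for $G=S^1$. A map is \emph{$2$-connected} if it is bijective on $\pi_0$ and $\pi_1$ and surjective on $\pi_2$. Note that $G^0G_a=G$ if $G$ is connected or $a=0$.

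\begin{theorem}\label{thm2}
Let a compact Lie group $G$ act symplectically on a connected symplectic manifold $M$ with equivariant moment map $\phi$.
\begin{enumerate}
\item If $\phi$ is proper, then $M_a\to M/G^0G_a$ is $2$-connected for all $a\in\phi(M)$.
\item If $M$ is compact, then $F_\xi/G_\xi\to M/G^0G_\xi$ is $2$-connected for all $\xi\in\mathfrak g$.
\item If $M$ is compact and $G$ is connected, then $M\to M/G$ is $2$-connected.
\end{enumerate}
\end{theorem}

For instance, the orbit space of a Hamiltonian torus action with isolated fixed points on a compact connected manifold has $\pi_1=\pi_2=0$, whatever the stabilizers are. Homological statements of this kind for equivariantly formal torus actions are due to Ayzenberg and Masuda \cite{AM}.

Theorem~\ref{thm1} is a special case of a formula which needs no hypothesis on the other components of $G$. Assume that $M$ is compact, with universal cover $\tM$. Let $\cS$ be the group of all lifts to $\tM$ of elements of $\Symp=\Symp(M,\omega)$. A Hamiltonian isotopy $\psi_t$ with $\psi_0=\mathrm{id}$ has a unique lift $\tilde\psi_t$ with $\tilde\psi_0=\mathrm{id}$, and the maps $\tilde\psi_1$ form a normal subgroup $\cH\subset\cS$. Call a coset in $\cS/\cH$ \emph{essential} if each of its members has a fixed point in $\tM$. For a finite subgroup $\Gamma\subset\Symp/\Ham$, let $\widehat\Gamma$ be its preimage in $\cS/\cH$, and put
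$$\Pi(\Gamma)=\widehat\Gamma\big/\big\langle\text{essential cosets in }\widehat\Gamma\big\rangle.$$
This is a group, because conjugates of essential cosets are essential. For a closed subgroup $K\subset G$, let $\overline K$ be its image in $\Symp/\Ham$. It is finite, since $K^0$ acts by Hamiltonian diffeomorphisms.

\begin{theorem}\label{thm3}
Let a compact Lie group $G$ act symplectically on a compact connected symplectic manifold $M$ with equivariant moment map $\phi$. Then for all $a\in\phi(M)$ and $\xi\in\mathfrak g$,
$$\pi_1(M/G)\cong\Pi(\overline G),\qquad \pi_1(M_a)\cong\Pi(\overline{G_a}),\qquad \pi_1(F_\xi/G_\xi)\cong\Pi(\overline{G_\xi}).$$
For a closed subgroup $K\subset G$, the map $\pi_1(M/K)\to\pi_1(M/G)$ corresponds to the map induced by $\overline K\subset\overline G$.
\end{theorem}

\begin{remark}\label{rem1}
The following examples show that these statements are sharp. Let $E=\R^2/\Z^2$ and $e=(\frac12,0)\in E$.

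(a) In Theorem~\ref{thm1}, $\Ham$ cannot be replaced by the identity component of $\Symp$, even for an involution with fixed points. Let $M$ be the quotient of $E\times E$ by $(z,w)\mapsto(z+e,-w)$, and let $g[z,w]=[z+e,w]=[z,-w]$. Translations of the first factor join $g$ to the identity. The group $\pi_1(M)$ contains $\Z^4$, whereas $M/\langle g\rangle\cong T^2\times S^2$.

(b) Theorem~\ref{thm1} needs compactness. The rotation of $\R P^2$ through the angle $\pi$ lifts to a Hamiltonian involution of $T^*\R P^2$. The quotient deformation retracts to $\R P^2/\Z_2$, which is a disk.

(c) In parts (1) and (2) of Theorem~\ref{thm2}, the map need be neither injective on $\pi_2$ nor surjective on $\pi_3$. For the circle rotating one homogeneous coordinate of $\C P^2$, the orbit space is a cone, while one extremum is $S^2$. For the diagonal rotation of $S^2\times S^2$, the minimum is a point. The orbit space is $[-1,1]^2\times S^1$ with each circle over the boundary of the square collapsed, which is $S^3$.

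(d) One cannot replace $G^0G_a$ by $G$ in Theorem~\ref{thm2}. Let $O(2)$ act on $S^2$ as a subgroup of $SO(3)$, and on $E$ by multiplication by the determinant. For $M=S^2\times E$ we get $M_a=E$ when $a\neq0$, but $M/G\simeq M_0\cong S^2$.
\end{remark}

The proof of Theorem~\ref{thm2} uses Morse theory, as in \cite{L1}, applied to Kirwan's function $|\phi|^2$ \cite{Ki}. Theorems~\ref{thm1} and \ref{thm3} also need Proposition~\ref{persist}, which says that fixed points of lifts of finite order symplectomorphisms survive all Hamiltonian perturbations. The closest earlier result that we know is due to Atallah and Shelukhin \cite{AS}: on a closed monotone symplectic manifold, all fixed points of a Hamiltonian diffeomorphism of prime order have contractible orbits. (Related Floer-theoretic methods are developed for general closed symplectic manifolds in \cite{BSWX}.) Our argument uses instead the orbifold Gromov--Witten invariants of Chen and Ruan, quoted in Lemma~\ref{CR}. This is the only place where virtual fundamental classes enter.

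We begin with two lemmas on orbit spaces. Simply connected spaces are understood to be nonempty and connected. We use freely that orbit spaces of smooth actions of compact Lie groups can be triangulated \cite{I}.

\begin{lemma}\label{arm}
(Armstrong \cite{Ar}) Let a Lie group $L$ act smoothly and properly on a simply connected manifold $Y$. Let $N$ be the subgroup generated by $L^0$ and the elements which have a fixed point. Then $Y/N\to Y/L$ is a universal covering with deck group $L/N$.
\end{lemma}

\begin{proof}
The subgroup $N$ is open and normal, and contains every stabilizer $K$. So the quotient by $N$ of a tube $L\times_KW$ is $L/N\times W/K$. Hence $Y/N$ is locally contractible, and $Y/N\to Y/L$ is a regular covering with group $L/N$.

Given a connected covering $Z\to Y/N$, lift the projection $Y\to Y/N$ to $\ell\colon Y\to Z$. For $n\in N$, the map $\ell\circ n$ is another lift. It equals $\ell$ if $n$ has a fixed point, by uniqueness of lifts, and also if $n\in L^0$, by continuity. Thus $\ell$ is $N$-invariant and gives a section of $Z\to Y/N$. So $Y/N$ is simply connected.
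\end{proof}

The next lemma takes the place of the simple connectivity of weighted projective spaces in \cite{L1}.

\begin{lemma}\label{link}
Let $U$ be an orthogonal representation of a compact Lie group $K$, with unit sphere $S(U)$. If a torus $T$ in the center of $K$ acts nontrivially on $U$, then $S(U)/K$ is simply connected.
\end{lemma}

\begin{proof}
If $\dim U=2$, then $T$ is transitive on $S(U)$. Otherwise $S(U)$ is simply connected. Take a nontrivial isotypic component $U_\lambda$ of $T$, with the complex structure for which $T$ acts by a character $\lambda\ne1$. Since $T$ is central, $K$ acts on $U_\lambda$ complex linearly. Each $h\in K$ has a unit eigenvector in $U_\lambda$, and since $\lambda(T)=S^1$, this vector is fixed by $ht$ for some $t\in T$. So every component of $K$ contains an element with a fixed point in $S(U)$, and Lemma~\ref{arm} applies.
\end{proof}

Let $f$ be an invariant smooth function on a $G$-manifold $M$, and put $M^c=\{f\le c\}$. At a critical point $x$, the Hessian is a quadratic form on $W=T_xM/T_x(Gx)$. For a torus $T\subset G_x$, write $W=W^T\oplus W'$, where $W'$ is the sum of the nontrivial isotypic components. We call $x$ \emph{admissible} if, for some torus $T$ in the center of $G_x$, the restriction of the Hessian to $W'$ is nondegenerate and takes a negative value. Nothing is required on $W^T$.

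\begin{lemma}\label{morse}
Let $f$ be invariant, proper and bounded below, and let $c$ be a regular value. If all critical points with $f>c$ are admissible, then $M^c/G\to M/G$ is $2$-connected.
\end{lemma}

\begin{proof}
By exhaustion, it is enough to treat $M^c/G\to M^d/G$ for a regular value $d>c$. Let $P=f^{-1}([c,d])$.

We first show that if an invariant function $f_1$ is sufficiently $C^2$-close to $f$ on $P$, then all its critical points in $P$ are admissible. They lie near the compact critical set of $f$, so it suffices to work in a small slice at one critical point $x$ of $f$. Identify the slice with a ball in $W=W^T\oplus W'$, with coordinates $(w,w')$, and let $Q$ be the Hessian of $f$ on $W'$ at $x$. By $T$-invariance, $\partial_{w'}f_1(w,0)=0$. Therefore
$$\partial_{w'}f_1(w,w')=\Big(\int_0^1\partial^2_{w'}f_1(w,rw')\,dr\Big)w'.$$
The integral is close to $Q$, hence invertible. So every critical point $y$ of $f_1$ in the ball lies in $W^T$. Thus $T\subset G_y\subset G_x$, and $T$ is central in $G_y$. The normal space to the orbit at $y$ is $W/T_y(G_xy)$, and $G_xy\subset W^T$ because $T$ is central in $G_x$. So the part of this normal space on which $T$ acts nontrivially is again $W'$. The Hessian of $f_1$ on it is close to $Q$, and $y$ is admissible.

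By Wasserman's density lemma \cite[\S4]{W}, invariant functions whose critical sets consist of nondegenerate orbits are dense among invariant functions. Choose such an $f_1$ close to $f$. Using an invariant cutoff, we may assume that $f_1=f$ near $\partial P$. By equivariant Morse theory \cite[\S4]{W}, $M^d$ is obtained from $M^c$, up to equivariant homotopy equivalence, by successively attaching finitely many negative disk bundles $G\times_KD(U)$ along $G\times_KS(U)$. Here $K$ is the stabilizer of a critical point of $f_1$ and $U$ is the negative space of its Hessian. By admissibility, a central torus of $K$ acts nontrivially on $U$.

On orbit spaces, each step attaches the cone $D(U)/K$ along the polyhedron $S(U)/K$, which is simply connected by Lemma~\ref{link}. The CW pair $(D(U)/K,S(U)/K)$ is therefore $2$-connected, so up to homotopy only cells of dimension at least $3$ are attached.
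\end{proof}

We return to the symplectic $G$-manifold $M$ with moment map $\phi$.

\begin{lemma}\label{zero}
If $\phi$ is proper and $0\in\phi(M)$, then $\phi^{-1}(0)/G\to M/G$ is $2$-connected.
\end{lemma}

\begin{proof}
Let $f=|\phi|^2$. Let $q\colon M\to\mathfrak g/G^0=\mathfrak t_+$ be the map to a closed Weyl chamber induced by $\phi$. By the convexity theorem for proper moment maps (\cite{Sj}, \cite{Kn}), $q(M)$ is convex and $q\colon M\to q(M)$ is open. Since $f=|q|^2$ and $0\in q(M)$, the function $f$ has no local minimum outside $\phi^{-1}(0)$.

Let $x$ be a critical point of $f$, and put $\beta=\phi(x)$ and $K=G_x$. As $df_x=2\,d\phi^\beta_x$, we have $\beta\in\mathfrak k$. Also $K$ fixes $\beta$, so the torus $T=\overline{\exp\R\beta}$ is central in $K$. By the local normal form theorem (\cite{Ma}, \cite{GS}), a neighborhood of $Gx$ is identified with a neighborhood of the zero section in $G\times_K(\mathfrak m\oplus V)$, in such a way that
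$$\phi[g,\nu,v]=\mathrm{Ad}_g\big(\beta+\nu+\phi_V(v)\big).$$
Here $\mathfrak m$ is the orthogonal complement of $\mathfrak k$ in $\mathfrak g_\beta$, and $V$ is a unitary representation of $K$ with quadratic moment map $\phi_V\colon V\to\mathfrak k$. Hence
\begin{equation}\label{eq1}
f[g,\nu,v]=|\beta|^2+|\nu|^2+2\langle\beta,\phi_V(v)\rangle+|\phi_V(v)|^2.
\end{equation}
The torus $T$ acts trivially on $\mathfrak m$, so $W'$ is the orthogonal complement of $V^T$ in $V$. The quadratic form $\langle\beta,\phi_V\rangle$ generates the action of $\beta$ on $V$. So its null space is $V^T$, and it is nondegenerate on $W'$. If it takes no negative value, then $x$ is a local minimum by (\ref{eq1}). Therefore every critical point with $f>0$ is admissible.

If $\beta=0$, the derivative of (\ref{eq1}) along the vector field $(2\nu,v)$ is $4f$. By properness, $f$ then has no critical value in some interval $(0,c]$. By a theorem of Duistermaat \cite{Le}, the negative gradient flow of $f$ extends continuously to infinite time, and gives a deformation retraction of $M^c$ onto $\phi^{-1}(0)$. For a $G$-invariant metric this retraction is $G$-equivariant. Now apply Lemma~\ref{morse}.
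\end{proof}

\begin{lemma}\label{flag}
For every $a\in\mathfrak g$, the map $M/G_a\to M/G^0G_a$ is $2$-connected.
\end{lemma}

\begin{proof}
Let $G'=G^0G_a$ and $\cO=G'/G_a=G^0a$. The orbit $\cO$ is a complex flag manifold. So it is simply connected, and $H^{0,j}(\cO)=0$ for $j>0$. Its complex structure on $T_b\cO=[b,\mathfrak g]$ is $\mathrm{ad}_b(-\mathrm{ad}_b^2)^{-1/2}$, which is preserved by all of $G'$. Every element of $G'$ thus has holomorphic Lefschetz number $1$, and has a fixed point in $\cO$ by \cite{AB}. By Lemma~\ref{arm}, $\cO/K$ is simply connected for every closed subgroup $K\subset G'$.

The map in question is $(M\times\cO)/G'\to M/G'$. Its fibers are the compact simply connected polyhedra $\cO/G'_x$. Smale's theorem \cite{Sm} says that a proper surjection between path connected, locally compact, separable metric spaces is $2$-connected if its source and fibers are locally contractible and its fibers are simply connected. This gives the lemma.
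\end{proof}

We now turn to fixed points in the universal cover. Give $\tM$ a Riemannian metric lifted from $M$.

\begin{lemma}\label{almost}
Let $M$ be compact, and let $\tilde h$ be a lift to $\tM$ of a diffeomorphism $h$ of $M$. If $\inf_y d(y,\tilde hy)=0$, then $\tilde h$ has a fixed point.
\end{lemma}

\begin{proof}
Suppose that $d(y_n,\tilde hy_n)\to0$. We may assume that the projections of the $y_n$ converge to $x\in M$, and then $hx=x$. Choose $x_n\in\tM$ over $x$ with $d(x_n,y_n)\to0$. As $\tilde h$ is Lipschitz, $d(x_n,\tilde hx_n)\to0$. But distances between distinct points over $x$ have a positive lower bound. So $\tilde hx_n=x_n$ for large $n$.
\end{proof}

Here is what we need from \cite{CR}. Let $\Z_k$ act effectively and symplectically on a compact connected symplectic manifold $(Y,\Omega)$, and let $I$ be an invariant $\Omega$-tame almost complex structure. An orbifold stable map of genus zero to $Y/\Z_k$ is given by a marked tree of spheres $C$, a nodal curve $\Sigma$ with a $\Z_k$ action and quotient $C$, and an equivariant $I$-holomorphic map $w\colon\Sigma\to Y$. Away from the nodes and marked points, $\Sigma\to C$ is a principal $\Z_k$-bundle. The monodromies on the two branches at a node are inverse to each other. A component of $C$ on which the induced map is constant has at least three special points. The \emph{type} of a marked point consists of its monodromy $\tau$ and the component of $Y^\tau/\Z_k$ to which it is mapped.

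Fix two types and a nonzero class $A\in H_2(Y/\Z_k;\Z)$. Let $\Mbar(I)$ be the moduli space of such maps in the class $A$, with two marked points of these types. Let $\mathrm{ev}$ be the evaluation at the first marked point, with values in the corresponding component of $Y^\tau/\Z_k$.

\begin{lemma}\label{CR}
(Theorem 2.3.8, Section 3 and Proposition 3.4.1 in \cite{CR}) The space $\Mbar(I)$ is compact and carries a rational virtual fundamental class. For each rational cohomology class $\alpha$, the integral of $\mathrm{ev}^*\alpha$ over this class is independent of $I$.
\end{lemma}

By construction, the virtual class is zero if $\Mbar(I)$ is empty. It is the fundamental class of the orbifold $\Mbar(I)$ if all domains are smooth and all linearized Cauchy--Riemann operators are onto.

The proof of the next proposition is an equivariant form of Gromov's method \cite{Gr} of finding fixed points from holomorphic sections of $S^2\times M$; compare \cite[\S9.1]{MS}.

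\begin{proposition}\label{persist}
Let $g$ be a symplectomorphism of finite order of a compact connected symplectic manifold $M$. If a lift $\tilde g\in\cS$ of $g$ has a fixed point, then the coset $\cH\tilde g$ is essential.
\end{proposition}

\begin{proof}
Choose $k\geq2$ with $g^k=\mathrm{id}$; we allow $g=\mathrm{id}$. Let $\tilde x$ be a fixed point of $\tilde g$, let $x\in M$ be its image, and let $F$ be the component of $M^g$ containing $x$. It is a compact symplectic submanifold. The component $\widetilde F$ of its preimage containing $\tilde x$ covers $F$, and is fixed pointwise by $\tilde g$. Choose a $g$-invariant $\omega$-compatible almost complex structure $J$, and use the associated metric.

Let $\psi_t$, $0\le t\le1$, be a Hamiltonian isotopy starting at the identity, generated by $X_t$ with $\omega(X_t,\cdot)=dH_t$. We must show that $\tilde\psi_1^{-1}\tilde g$ has a fixed point. After reparametrizing, $H_t=0$ for $t$ near $0$ and $1$. Extend $H$ to $t\in\R/k\Z$ by $H_{t+1}=H_t\circ g^{-1}$.

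\smallskip
\emph{Step 1: the almost complex structures.} On $S^2=\C\cup\{\infty\}$ write $z=e^{2\pi(s+it)/k}$, with $s\in\R$ and $t\in\R/k\Z$. Let $\Z_k$ act on $Y=S^2\times M$ with generator
$$\tau(z,y)=(e^{2\pi i/k}z,gy),\qquad\text{that is,}\qquad\tau(s,t,y)=(s,t+1,gy).$$
For a compactly supported smooth function $\rho(s)$, define an invariant almost complex structure $I_\rho$ on $Y$ by
$$I_\rho|_{TM}=J,\qquad I_\rho\partial_s=\partial_t+\rho X_t.$$
Near $z=0,\infty$ it is the product structure, and the projection $Y\to S^2$ is holomorphic.

Given $\rho$, choose a rotation invariant area form $\sigma$ on $S^2$ such that $\sigma(\partial_s,\partial_t)>|\rho'|\max|H|$. For $0\le\lambda\le1$, the closed form
$$\Omega_\lambda=\sigma+\omega+\lambda\,d(\rho H\,dt)$$
is invariant and restricts to $\omega$ on $TM$. The vectors $\partial_s$ and $\partial_t+\lambda\rho X_t$ are $\Omega_\lambda$-orthogonal to $TM$, and
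$$\Omega_\lambda(\partial_s,\partial_t+\lambda\rho X_t)=\sigma(\partial_s,\partial_t)+\lambda\rho'H>0.$$
So $\Omega_\lambda$ is symplectic and tames $I_{\lambda\rho}$. Moser's argument gives a diffeomorphism $\chi$, equivariantly isotopic to the identity, with $\chi^*\Omega_1=\Omega_0$. Both $I_0$ and $\chi^*I_\rho$ are $\Omega_0$-tame. Hence the integrals in Lemma~\ref{CR} are the same for $I_0$ and $I_\rho$.

We take the class $A$ and the two types to be those of the curve $(S^2\times\{x\})/\Z_k$, marked at $0$ and $\infty$. Thus the marked points have monodromies $\tau$ and $\tau^{-1}$, and are mapped to $\{0\}\times F$ and $\{\infty\}\times F$.

\smallskip
\emph{Step 2: the curves.} Let $w\colon\Sigma\to Y$ represent a point of $\Mbar(I_\rho)$. On each component of $C$, the product of the monodromies is trivial. Removing unmarked leaves of the tree one at a time, we find that the monodromy is trivial at every node which does not separate the two marked points. Consequently each sphere in the chain joining the marked points has exactly two points of nontrivial monodromy, namely $\tau$ and $\tau^{-1}$. The preimage of this chain in $\Sigma$ is a chain of spheres, and the preimage of each tree attached to it consists of $k$ disjoint copies of that tree. So $\Sigma$ is itself a tree of spheres, and is simply connected.

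Both $w_*[\Sigma]$ and $[S^2\times\{x\}]$ project to $kA$, and the classes of the invariant forms $\sigma$ and $\omega$ come from $H^2(Y/\Z_k;\R)$. Hence $\Sigma\to S^2$ has degree one and $\int_\Sigma w^*\omega=0$. So exactly one component $\Sigma_0$ maps isomorphically to $S^2$, and the others map $J$-holomorphically into fibers. The component $\Sigma_0$ is invariant, and $w(\Sigma_0)$ is the graph of a map $u\colon S^2\to M$. The other components have nonnegative $\omega$-area, so
\begin{equation}\label{eq2}
\partial_tu-\rho X_t(u)=J\partial_su,\qquad \int_{S^2}u^*\omega\le0.
\end{equation}

The point $p\in\Sigma$ over the first marked point is fixed by $\tau$. As $\Sigma$ is simply connected, the $M$-component of $w$ lifts to $\tilde w\colon\Sigma\to\tM$ with $\tilde w(p)\in\widetilde F$. The maps $\tilde w\circ\tau$ and $\tilde g\circ\tilde w$ lift the same map and agree at $p$, so they are equal. Restricting to $\Sigma_0$, we obtain a lift $\tilde u$ of $u$ with
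\begin{equation}\label{eq3}
\tilde u(s,t+1)=\tilde g\,\tilde u(s,t).
\end{equation}

\smallskip
\emph{Step 3: existence.} Suppose first that $\rho=0$. Then the $M$-component of $w$ is holomorphic with zero area, so it is a constant $y\in F$. A tree of spheres attached to $\Sigma_0/\Z_k$ would be mapped to a point. It would carry at most one marked point, since the two marked points have different images, and this contradicts stability. So $\Mbar(I_0)$ consists exactly of the curves $S^2\times\{y\}$ with $y\in F$.

The linearized operator at such a curve is the standard $\bar\partial$ operator on invariant sections of $TS^2\oplus(S^2\times T_yM)$. It is onto, because $H^1$ of this bundle vanishes. Its kernel is $\C z\partial_z\oplus T_yF$, and the first summand comes from reparametrization. Thus $\Mbar(I_0)$ is regular, and $\mathrm{ev}$ identifies its underlying space with $F$. For a generator $\alpha$ of the top cohomology of $F$, the integral of $\mathrm{ev}^*\alpha$ is therefore nonzero. By Step 1, $\Mbar(I_\rho)$ is nonempty for every $\rho$.

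\smallskip
\emph{Step 4: the fixed point.} Given $R>0$, choose $\rho$ equal to $1$ on $[-R,R]$, with $\int|\rho'|\,ds=2$. By Steps 2 and 3 there is a map $u$ satisfying (\ref{eq2}) and (\ref{eq3}). From (\ref{eq2}),
$$|\partial_tu-\rho X_t|^2=\omega(\partial_su,\partial_tu-\rho X_t)=\omega(\partial_su,\partial_tu)+\rho\,\partial_s\big(H_t(u)\big).$$
Integrating over $\R\times\R/k\Z$, we get
$$\iint|\partial_tu-\rho X_t|^2\,ds\,dt=\int_{S^2}u^*\omega-\iint\rho'H_t(u)\,ds\,dt\le2k\max|H|.$$
So for some $s\in[-R,R]$,
$$\int_0^1|\partial_tu(s,t)-X_t(u(s,t))|^2\,dt\le \frac{k\max|H|}{R}.$$
The path $t\mapsto\tilde\psi_t^{-1}(\tilde u(s,t))$, $0\le t\le1$, then has length at most $cR^{-1/2}$, with $c$ independent of $R$. By (\ref{eq3}) it joins $y=\tilde u(s,0)$ to $\tilde\psi_1^{-1}\tilde gy$. Since $R$ is arbitrary, $\tilde\psi_1^{-1}\tilde g$ has a fixed point by Lemma~\ref{almost}.
\end{proof}

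It remains to deduce the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm2}]
(1) Let $G'=G^0G_a$ and $\cO=G'a$. Give $\cO$ the negative of its usual symplectic form. The diagonal $G'$ action on the connected manifold $M\times\cO$ has the proper moment map $(x,b)\mapsto\phi(x)-b$. Its symplectic quotient at $0$ is $M_a$, and its orbit space is $M/G_a$. So $M_a\to M/G_a$ is $2$-connected by Lemma~\ref{zero}, and $M/G_a\to M/G'$ is $2$-connected by Lemma~\ref{flag}.

(2) The torus $T=\overline{\exp\R\xi}$ is central in $G_\xi$. The $G_\xi$-invariant function $\phi^\xi$ is Bott--Morse with critical set $M^T$, and its only local minimum is $F_\xi$, by \cite{At}. At a critical point, $W'$ is the normal space to $M^T$. So all critical points outside $F_\xi$ are admissible for the $G_\xi$ action. A sublevel set just above the minimum deformation retracts equivariantly onto $F_\xi$. By Lemma~\ref{morse}, $F_\xi/G_\xi\to M/G_\xi$ is $2$-connected, and we conclude by Lemma~\ref{flag}.

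(3) The map is an isomorphism on $\pi_1$ by \cite{L2}, or by Theorem~\ref{thm1}, whose proof uses only (1) and (2). Choose $\xi$ so that $T=\overline{\exp\R\xi}$ is a maximal torus. Then $G_\xi=T$ acts trivially on $F_\xi$. By (2), the composite $\pi_2(F_\xi)\to\pi_2(M)\to\pi_2(M/G)$ is onto, and hence so is its second map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $L$ be the group of pairs $(g,\tilde g)$, where $g\in G$ and $\tilde g\in\cS$ lifts the action of $g$. It is a Lie group covering $G$, with kernel the deck group of $\tM$. It acts properly on $\tM$, and $\tM/L=M/G$. By Lemma~\ref{arm}, $\pi_1(M/G)\cong L/N$, where $N$ is generated by $L^0$ and the elements with a fixed point.

Put $\Gamma=\overline G$, and consider the surjective homomorphism
$$\theta\colon L\to\widehat\Gamma,\qquad\theta(g,\tilde g)=\cH\tilde g.$$
Since the action has a moment map, $L^0\subset\ker\theta$. We claim that $l\in L$ has a fixed point if and only if $\theta(l)$ is essential. One direction is the definition. For the other, suppose that $l$ fixes $y\in\tM$. The stabilizer $L_y$ is a compact Lie group, so its elements of finite order are dense. Choose such an element $l'$ in the component of $L_y$ containing $l$. Then $\theta(l)=\theta(l')$, and this coset is essential by Proposition~\ref{persist}.

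In particular the identity coset is essential, so $\ker\theta\subset N$. By the claim, $\theta(N)$ is the subgroup generated by the essential cosets in $\widehat\Gamma$. Hence $\theta$ induces an isomorphism $L/N\cong\Pi(\overline G)$.

For a closed subgroup $K\subset G$, the corresponding groups satisfy $L_K\subset L$ and $N_K\subset N$. The map $\tM/N_K\to\tM/N$ of universal covers is equivariant with respect to $L_K/N_K\to L/N$. This proves the last assertion of the theorem. Finally, $G^0G_a$ and $G_a$ have the same image in $\Symp/\Ham$, and likewise for $\xi$. So the other two formulas follow from parts (1) and (2) of Theorem~\ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Every closed subgroup $K\subset G$ has trivial image in $\Symp/\Ham$. By Theorem~\ref{thm3}, $M/K\to M/G$ is then an isomorphism on $\pi_1$. Taking $K=1$ gives the statement for $M\to M/G$. Taking $K=G^0G_a$ and $K=G^0G_\xi$, and using parts (1) and (2) of Theorem~\ref{thm2}, gives the statements for $M_a$ and $F_\xi/G_\xi$.

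Now apply what we have proved to the torus $T=\overline{\exp\R\xi}$, which acts trivially on $F_\xi$. Both $F_\xi\to M/T$ and $M\to M/T$ are isomorphisms on $\pi_1$, and therefore so is $F_\xi\to M$.
\end{proof}

\begin{remark}
Let $g\in\Ham$ have finite order, with $M$ compact, and let $x$ be a fixed point. Take the lift $\tilde g$ which fixes a given point over $x$. Its coset is essential and contains a deck transformation, which must then be the identity. So the orbit of $x$ under any Hamiltonian isotopy from the identity to $g$ is contractible. This is the result of \cite{AS} mentioned above, for every order and without monotonicity.

If $g$ lies in a Hamiltonian circle action, then \cite{L1} also shows that the component of $M^g$ containing the minimum has the same $\pi_1$ as $M$. We do not know whether every Hamiltonian diffeomorphism of finite order has a fixed component with this property.
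\end{remark}

\end{document}
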